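\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}

\title[Centers of $\frac12$-hyperbolic graphs]{The middle slices suffice: a short proof that a center of a $\frac12$-hyperbolic graph can be found in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ducoffe (ICALP 2026) proved that a central vertex of a $\frac12$-hyperbolic graph can be computed in linear time. Most of his proof handles the possibility that both middle slices between two mutually distant vertices have large eccentricity. We show that this never happens. This gives a four-step algorithm and a short proof that uses nothing beyond the four-point condition and breadth-first search.
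\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G=(V,E)$ is a connected, simple, unweighted graph with $n$ vertices and $m$ edges. We assume that $G$ is \emph{$\frac12$-hyperbolic}, that is, all vertices $u,v,x,z$ satisfy
\begin{equation}\label{eq:4p}
d(u,v)+d(x,z)\le 1+\max\{d(u,x)+d(v,z),\ d(u,z)+d(v,x)\}.
\end{equation}
We write $x\sim y$ for adjacency, $N(x)$ for the set of neighbors of $x$, and $B_r(x)=\{z: d(x,z)\le r\}$. The \emph{eccentricity} of a vertex $x$ is $\ecc(x)=\max_z d(z,x)$. That of a set $K$ is $\ecc(K)=\max_z d(z,K)$, where $d(z,K)=\min_{x\in K}d(z,x)$. The least and greatest eccentricities of a vertex are $\rad(G)$ and $\diam(G)$. A vertex is \emph{central} if its eccentricity is $\rad(G)$.

For $0\le i\le D=d(u,v)$, the $i$-th \emph{slice} from $u$ to $v$ is
\[
S_i(u,v)=\{x: d(u,x)=i,\ d(x,v)=D-i\}=S_{D-i}(v,u).
\]
The \emph{middle slices} are those with $i=\lfloor D/2\rfloor$ or $i=\lceil D/2\rceil$. The slices $S_i(u,v)$ and $S_{i+1}(u,v)$ are \emph{consecutive}; every vertex of either one has a neighbor in the other. A vertex is \emph{complete} to a set if it is adjacent to every vertex of the set.

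We give a new proof of the main theorem of \cite{D26}.

\begin{theorem}[Ducoffe]\label{thm:main}
A central vertex of a $\frac12$-hyperbolic graph can be computed deterministically in $O(n+m)$ time.
\end{theorem}

\subsection*{Previous work}
Chepoi and Dragan \cite{CD} gave a linear-time algorithm for chordal graphs. For superclasses of the $\frac12$-hyperbolic graphs, Dragan and Ducoffe \cite{DD} obtained time $O(m^{1.71})$, and Chalopin et al.\ \cite{CCDDV} obtained randomized time $\tilde O(m^{3/2})$. Ducoffe \cite{D26} proved Theorem~\ref{thm:main}, and showed that it does not extend to $1$-hyperbolic graphs unless the Hitting Set Conjecture fails. To our knowledge, his is the only previous proof of Theorem~\ref{thm:main}.

That proof follows the strategy of \cite{CD}. Take $u,v$ with $\ecc(u)=\ecc(v)=d(u,v)$, and inspect a middle slice to find either a central vertex or a more distant pair. When $d(u,v)=2r-1$, the strategy needs a middle slice of eccentricity at most $r$, and a given middle slice can have eccentricity $r+1$ \cite[Figure~1]{D26}. Ducoffe therefore also searches the neighborhoods of the two middle slices, with a separate procedure of about seventy lines. Its analysis is the bulk of his proof. The proof also imports results on injective hulls, on metric triangles, and on cliques in graphs with convex balls.

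\subsection*{What is new}
We show that the two middle slices cannot both fail.

\begin{proposition}\label{prop:key}
If $\ecc(u)=\ecc(v)=d(u,v)=2r-1\ge3$, then at least one of $S_{r-1}(u,v)$ and $S_r(u,v)$ has eccentricity at most $r$.
\end{proposition}

So the search outside the slices, and its whole analysis, can be dropped. We also simplify the one remaining subroutine (Lemma~\ref{lem:count}). It is now needed only for slices, where two distance tests replace the results of \cite{CCDDV} on general cliques. Everything is proved from \eqref{eq:4p}; the citations below only give credit.

\section{Two elementary lemmas}

The first lemma is standard. Part (d) is a case of the $\alpha_1$-metric property of Chepoi and Yushmanov; see \cite{BC,DD}.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item[(a)] If $x$ is on a shortest $u$--$v$ path, then for every vertex $z$,
\[
d(x,z)\le 1+\max\{d(u,z)-d(u,x),\ d(v,z)-d(v,x)\}.
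\]
\item[(b)] Every slice is a clique.
\item[(c)] If $K$ and $L$ are disjoint cliques, the sets $N(w)\cap K$, $w\in L$, form a chain under inclusion. In particular, each of two consecutive slices contains a vertex complete to the other.
\item[(d)] If $x\sim y$, $z\in B_r(x)\setminus B_r(y)$ and $z'\in B_r(y)\setminus B_r(x)$, then $d(z,z')\ge 2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Subtract $d(u,v)=d(u,x)+d(v,x)$ from \eqref{eq:4p}.

(b) Apply (a) with $z$ in the same slice as $x$.

(c) Otherwise there are $w,w'\in L$ and $x,x'\in K$ with $w\sim x$, $w'\sim x'$, $w\not\sim x'$ and $w'\not\sim x$. Then $x$ and $w'$ are distinct nonadjacent vertices of $S_1(w,x')$, contrary to (b). For consecutive slices the chain covers $K$, so its largest member is $K$.

(d) We have $d(x,z)=d(y,z')=r$ and $d(y,z)=d(x,z')=r+1$. So \eqref{eq:4p} gives $2r+2\le 1+\max\{2r,\ 1+d(z,z')\}$.
\end{proof}

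From now on, (a)--(d) refer to this lemma. The next lemma is a form of the triangle-pentagon condition of Chalopin, Chepoi and Giocanti \cite{CCG}.

\begin{lemma}\label{lem:pent}
Let $x\sim y$ and $d(x,z)=d(y,z)=k\ge2$. If $y$ has no neighbor in $S_1(x,z)$, then $S_2(x,z)=S_2(y,z)$.
\end{lemma}

\begin{proof}
The hypothesis says that $S_1(x,z)\cap S_1(y,z)=\emptyset$. It is symmetric in $x$ and $y$, so one inclusion suffices. Let $w\in S_2(x,z)$ and suppose $w\notin S_2(y,z)$. Then $d(y,w)=3$. Take $t\in S_1(y,z)$. By (a),
\[
d(w,t)\le 1+\max\{d(x,t)-2,\ (k-1)-(k-2)\}=2.
\]
So $x$ and $t$ are distinct vertices of $S_1(y,w)$, and $x\sim t$ by (b). Thus $t$ is a neighbor of $y$ in $S_1(x,z)$, a contradiction.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}

Let $X=S_{r-1}(u,v)$ and $Y=S_r(u,v)$, and suppose that $\ecc(X)>r$ and $\ecc(Y)>r$. We will find an induced $4$-cycle, which (b) forbids. Steps 2 and 3 were suggested by a lemma on two pentagons sharing an edge \cite[Lemma~3.6]{CCG}.

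By (c), choose $p\in S_{r-2}(u,v)$ complete to $X$ and $p'\in S_{r+1}(u,v)$ complete to $Y$. Then
\[
d(p,v)=r+1,\qquad S_1(p,v)=X,\qquad S_2(p,v)=Y.
\]
Exchanging $u$ and $v$ exchanges $X$ with $Y$ and $p$ with $p'$.

\medskip
\noindent\textbf{Step 1.} \emph{The vertex $p$ has a neighbor $s$ with $d(s,v)=r+1$ and $d(s,X)=2$.}

Take $z$ with $d(z,X)>r$, and any $x\in X$. By (a),
\[
r+1\le d(x,z)\le 1+\max\{d(u,z)-(r-1),\ d(v,z)-r\}.
\]
Both $d(u,z)$ and $d(v,z)$ are at most $2r-1$, so $d(u,z)=2r-1$ and $d(x,z)=r+1$.

Put $Z=S_{r-1}(u,z)$ and consider any $s\in Z$. Since $d(s,z)=r$, we have $s\notin X$, and so $d(s,v)>r$. Applying (a) to a shortest $u$--$z$ path through $s$ gives $d(s,v)\le r+1$. Hence $d(s,v)=r+1$. Moreover, $s$ has no neighbor in $X$: by (d), such an edge would give $d(v,z)\ge2r>\ecc(v)$.

It therefore suffices to show that $p$ has a neighbor in $Z$. Suppose not. Then $p$ is on no shortest $u$--$z$ path, so $d(p,z)\ge r+2$, with equality because $p\sim x$. Take $s\in Z$ and $t\in S_1(x,z)$. Applying (a) to a shortest $u$--$v$ path through $p$ gives
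\[
d(p,s)\le 1+\max\{(r-1)-(r-2),\ (r+1)-(r+1)\}=2.
\]
So $s,t\in S_2(p,z)$. Since $t\sim x$, we have $t\notin Z$. Hence $d(u,t)=r$, and $t\sim s$ by (b). Now $s,x\in S_1(t,u)$, although $d(s,x)\ge2$. This contradicts (b).

\medskip
\noindent\textbf{Step 2.} \emph{We have $d(p',s)=3$ and $S_1(p',s)=Y$. Every vertex of $A=S_2(p',s)$ is at distance at least $2$ from $X\cup\{p\}$.}

Lemma~\ref{lem:pent}, applied to the edge $ps$ and the vertex $v$, gives $S_2(s,v)=S_2(p,v)=Y$. Since $p'$ is complete to $Y$ and $d(p',v)=r-2$, it follows that $p'\in S_3(s,v)$ and $S_1(p',s)=Y$.

Let $a\in A$. Since $a\sim s$, we have $a\notin X=S_1(p,v)$. Since $a$ has a neighbor in $Y$, we have $d(a,v)\le r$. So $a$ is neither equal nor adjacent to $p$. If $a$ had a neighbor $x\in X$, then $a,p\in S_1(s,x)$, contrary to (b).

\medskip
\noindent\textbf{Step 3.} \emph{The $4$-cycle.}

By symmetry, $p'$ has a neighbor $s'$ with $d(s',Y)=2$, $d(p,s')=3$ and $S_1(p,s')=X$, such that every vertex of $A'=S_2(p,s')$ is at distance at least $2$ from $Y$.

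Since $s\sim p$, we have $2\le d(s,s')\le4$. If $d(s,s')=2$, then $s\in S_1(p,s')=X$, contrary to Step~1. If $d(s,s')=4$, then $A\cup\{p\}\subseteq S_1(s,s')$, contrary to (b) and Step~2. So $d(s,s')=3$.

Apply Lemma~\ref{lem:pent} to the edge $ps$ and the vertex $s'$, and to the edge $p's'$ and the vertex $s$. This gives
\[
A'=S_2(s,s')\qquad\text{and}\qquad A=S_2(s',s)=S_1(s,s').
\]
Thus each of $(X,A')$, $(A',A)$ and $(A,Y)$ is a pair of consecutive slices.

By (c), choose $x\in X$ complete to $Y$. Choose a neighbor $a'\in A'$ of $x$, a neighbor $a\in A$ of $a'$, and a neighbor $y\in Y$ of $a$. Then $y\sim x$. By Step~2, $d(x,a)=2$, so $a',y\in S_1(x,a)$. But $d(a',y)\ge2$, contrary to (b). \qed

\section{The algorithm}

We need one subroutine. Passing a best representative along a breadth-first search (BFS) is the technique of \cite{CD,DH}, also used in \cite{D26}. The test with the two vertices $a,b$ is our simplification.

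\begin{lemma}\label{lem:count}
Let $K=S_i(u,v)$ with $0<i<d(u,v)$, and let $r\ge1$. The numbers $|B_r(x)|$, $x\in K$, can be computed in total time $O(n+m)$.
\end{lemma}

\begin{proof}
Find the slices by BFS from $u$ and $v$, and compute $|N(w)\cap K|$ for every vertex $w$. By (c), we find $a\in S_{i-1}(u,v)$ and $b\in S_{i+1}(u,v)$ complete to $K$. Note that $d(a,b)=2$. Run BFS from $a$, from $b$, and from the set $K$.

For $z\notin K$, let
\[
L(z)=\{w: d(w,K)=1,\ d(w,z)=d(z,K)-1\}.
\]
We compute a vertex $g(z)\in L(z)$ with the most neighbors in $K$. If $d(z,K)=1$, then $g(z)=z$. Otherwise $L(z)$ is the union of the sets $L(z')$ over the neighbors $z'$ of $z$ that are closer to $K$, so we take the best of the vertices $g(z')$. In BFS order this takes linear time.

Each vertex $z$ is of one of three types.
\begin{enumerate}
\item[1.] $d(z,K)>r$. Then $z\notin B_r(x)$ for all $x\in K$.
\item[2.] $d(z,a)\le r$ and $d(z,b)\le r$. Then $z\in B_r(x)$ for all $x\in K$, since otherwise $a,b\in S_1(x,z)$, contrary to (b).
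\item[3.] $d(z,K)\le r$ and, say, $d(z,a)>r$. Then $d(z,K)=r$ and $d(z,a)=r+1$, so $L(z)\subseteq S_2(a,z)$ is a clique. For $x\in K$, we have $z\in B_r(x)$ exactly when $x$ has a neighbor in $L(z)$. By (c), this holds exactly when $x\sim g(z)$.
\end{enumerate}
Let $n_2$ be the number of vertices of type 2, and let $\gamma(w)$ be the number of vertices $z$ of type 3 with $g(z)=w$. Then $|B_r(x)|=n_2+\sum_{w\sim x}\gamma(w)$ for every $x\in K$. All these sums together take linear time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We follow the strategy of \cite{CD}. Let $u$ be a vertex farthest from an arbitrary vertex $w$, and run these steps.

\begin{enumerate}
\item[1.] Let $v$ be farthest from $u$, and put $D=d(u,v)$ and $r=\lceil D/2\rceil$. If $D\le1$, return $u$. If $\ecc(v)>D$, set $u:=v$ and restart at step 1.
\item[2.] Let $K=S_r(u,v)$. If $D$ is odd and $\ecc(K)>r$, let $K=S_{r-1}(u,v)$ instead.
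\item[3.] Find $c\in K$ maximizing $|B_r(c)|$. If $D$ is even or $\ecc(c)\le r$, return $c$.
\item[4.] Let $u$ be a vertex farthest from $c$, and restart at step 1.
\end{enumerate}

\emph{The output is central.} This is clear if $D\le1$. From step 2 on, $\ecc(u)=\ecc(v)=D$, and $\rad(G)\ge r$ by the triangle inequality. So $c$ is central if $\ecc(c)\le r$. Suppose instead that $D=2r$ and $\ecc(c)>r$. A vertex $x$ of eccentricity $r$ would lie in $K$ and satisfy $|B_r(x)|=n>|B_r(c)|$. Hence $\rad(G)\ge r+1$, while $\ecc(c)\le r+1$ by (a).

\emph{Each restart increases $\ecc(u)$.} This is clear in step 1. In step 4 we have $D=2r-1$, and $\ecc(K)\le r$ by Proposition~\ref{prop:key}. Let $z$ be the chosen vertex farthest from $c$. Then $z\in B_r(x)\setminus B_r(c)$ for some $x\in K$, and $x\sim c$ by (b). Since $|B_r(c)|\ge|B_r(x)|$, there is also a vertex $z'\in B_r(c)\setminus B_r(x)$. By (d), $\ecc(z)\ge d(z,z')\ge2r>D$.

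\emph{There is at most one restart.} We argue as in \cite{CDEHV}. Let $d(a,b)=\diam(G)$. The initial $u$ is farthest from $w$, so \eqref{eq:4p} gives
\[
d(a,b)+d(w,u)\le 1+\max\{d(w,a)+d(u,b),\ d(w,b)+d(u,a)\}\le 1+d(w,u)+\ecc(u).
\]
Thus $\ecc(u)\ge\diam(G)-1$ from the start, and it can increase only once.

Each pass consists of a constant number of breadth-first searches and at most one use of Lemma~\ref{lem:count}, which applies because $D\ge2$ in step 3. The total time is $O(n+m)$.
\end{proof}

If the algorithm is started with a pair $u,v$ at distance $\diam(G)$, it cannot restart. So the proof also gives an analogue of Jordan's description of the center of a tree.

\begin{corollary}
In a $\frac12$-hyperbolic graph, for every pair $u,v$ with $d(u,v)=\diam(G)$, some middle slice between $u$ and $v$ contains a central vertex.
\end{corollary}

\end{document}
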